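# On the cost of localization in perfect-model ensemble Kalman filtering

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical experiments by Yoon, Ott, and Szunyogh indicate that a local ensemble transform Kalman filter (LETKF) loses little by localization, and that its mean approaches that of the global filter sooner than its variance does. This paper determines the size of the loss for linear wave models having both growing and decaying waves. No weak coupling or spectral gap is assumed. The error correlations of the global filter fall off only as the inverse square of distance. For an LETKF that averages patches of $n$ points and starts from a homogeneous ensemble, the patch covariance converges to a unique steady state. Its background variance exceeds the global one by an amount of exact order $1/n$. The excess mean-square error of its mean is asymptotic to an explicit constant times $(\log n)^3/n^2$. These results are uniform in the domain size and hold with $2n+1$ members when $2n$ divides that size. Finally, every filter whose gains have range $\ell$ and do not depend on the observed values has an excess error of at least $c/\ell^2$, and this order is attained. The LETKF is therefore optimal up to a factor of exact order $(\log n)^3$.

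## 1. Introduction

An ensemble Kalman filter estimates the forecast error covariance from a set of model runs. Because few runs can be afforded, the analysis is usually localized. In the schemes of Ott et al. (2004) and Hunt et al. (2007), each patch of grid points is analyzed with nearby observations only. Yoon et al. (2011) compared such a scheme, the LETKF, with the global ensemble transform Kalman filter (ETKF; Bishop et al. 2001) on a model of Lorenz (2005). They found short-ranged background correlations, similar covariances in the two filters, and a mean that saturates with patch size faster than the variance. Their evidence is numerical and gives no rate.

Several theoretical studies have followed (e.g., Periáñez et al. 2014; Tong 2018; de Wiljes and Tong 2020; Al-Ghattas and Sanz-Alonso 2024). The closest is that of Cheng et al. (2026), who prove time-uniform accuracy of a domain-localized square-root filter for perfect linear models. Their systems consist of hyperbolic blocks with weak coupling, and their localization bias is bounded in terms of the coupling strength. In the dual control problem, gains are known to decay exponentially, and truncation costs exponentially little (Bamieh et al. 2002; Shin et al. 2023; Zhou and Matias 2026). Translated to filtering, those results require model noise to excite every nondecaying mode. Neither theory covers a perfect wave model in which the growth rate passes through zero as the wavenumber varies.

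The first goal of this paper is to find the asymptotic cost of the cycled LETKF for such models (Theorems 2–4). The covariance is the one that the localized filter itself produces, so the feedback of localization on later cycles is included. The second goal is to find the order of the smallest cost that any finite-range gain can achieve (Theorem 5).

Sections 2 and 3 describe the model and the filters. Section 4 treats the correlations of the global filter. Section 5 compares the covariances with and without localization, and section 6 compares the errors of the means. Section 7 gives the optimal rate, and section 8 discusses the results and their limits. The main technical estimate is proved in the appendixes.

## 2. Model

The state $Z(t)$ is a real vector on a ring of $N$ points, and every point is observed:
$$
Z(t+1)=AZ(t),\qquad y(t)=Z(t)+\text{noise}.
$$
The noise is Gaussian and independent in space and time. We choose units in which its variance is 1. The matrix $A$ is circulant, with eigenvalue $a(\theta)$ on the wave $(e^{il\theta})_l$ for $\theta$ in $\Theta_N=\{2\pi j/N\}$. The symbol $a$ is smooth, $2\pi$-periodic, nowhere zero, and independent of $N$, and $a(-\theta)=\overline{a(\theta)}$. Put
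$$
g=|a|^2,\qquad b=1/|a|,\qquad U=\{\theta:g(\theta)>1\}.
$$

**Assumption.** The function $g-1$ has at least one zero, and its zeros $\theta_j$ are all simple: $s_j=|g'(\theta_j)|>0$.

This is the generic situation when some waves grow and others decay. Let $x=x(\theta)$ be the distance on the circle from $\theta$ to the nearest $\theta_j$. Then $|b-1|$ is comparable to $x$.

For example, linearize model 1 of Lorenz (2005) about its uniform state, with forcing $F$ and cycle time $\Delta t$. Then
$$
g=\exp\{2\Delta t\,[F(\cos\theta-\cos2\theta)-1]\}.
$$
The assumption holds for every $F>8/9$, with four zeros given by $4\cos\theta_j=1\pm\sqrt{9-8/F}$.

We write $\langle f\rangle$ for the average of $f$ over the circle and $\langle f\rangle_N$ for its average over $\Theta_N$. Convolutions and $\|f\|_2$ use the normalized measure, $\hat f_m=\langle fe^{im\theta}\rangle$, and $f_\pm=\max(\pm f,0)$. Positive constants $c,C$ and implied constants depend only on $a$.

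## 3. Forecast cycle and localization

We consider filters whose means obey
$$
\bar Z^b(t)=A\bar Z^a(t-1),\qquad \bar Z^a(t)=\bar Z^b(t)+K_t[y(t)-\bar Z^b(t)]. \tag{1}
$$
The initial error has a positive definite covariance and is independent of the noise. The gain $K_t$ has *range* $\ell$ if its entries vanish between points more than $\ell$ apart.

Let $X$ be the matrix of background perturbations, scaled so that $XX^T$ is the ensemble covariance. Let $\Pi_i$ restrict a vector to the patch of $n=2L+1\le N$ points centered at $i$. The LETKF multiplies $\Pi_iX$ on the right by $(I+X^T\Pi_i^T\Pi_iX)^{-1/2}$. This equals left multiplication by $(I+T_i)^{-1/2}$, where $T_i=\Pi_iXX^T\Pi_i^T$. Averaging the patches gives
$$
X^a=\frac1n\sum_i\Pi_i^T(I+T_i)^{-1/2}\Pi_iX,\qquad
K=\frac1n\sum_i\Pi_i^TT_i(I+T_i)^{-1}\Pi_i. \tag{2}
$$
This is the algorithm in appendix B of Yoon et al. (2011), with equal weights and no inflation. Its gain has range $n-1$.

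We start the LETKF from a *homogeneous ensemble of period $M$*, where $M$ divides $N$. This means that
$$
(XX^T)_{jl}=\int e^{i(j-l)\theta}\,d\mu_0(\theta)
$$
for an even measure $\mu_0$ on $\Theta_M$ giving positive mass to every point. The covariance has rank $M$, so $M+1$ members suffice. The choice $M=N$ gives a full-rank ensemble. The true state and the ensemble mean need not have period $M$.

Let $e_\theta=n^{-1/2}(e^{il\theta})_{l=1}^n$. For a measure $\mu$ and an $n\times n$ matrix $B$, define
$$
T(\mu)=n\int e_\theta e_\theta^*\,d\mu,\qquad B^\sharp(\theta)=e_\theta^*Be_\theta,\qquad |||B|||=n^{-1/2}\|B\|_F .
$$
Here $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|$ will be the operator norm. For a function $p$, write $T(p)=T(p\,d\theta/2\pi)$. If $F_n$ is the Fejér kernel, with coefficients $(1-|m|/n)_+$, then
$$
\tfrac1n\operatorname{tr}BT(\mu)=\int B^\sharp d\mu,\quad T(p)^\sharp=F_n*p,\quad \|B^\sharp\|_2\le|||B|||,\quad |||T(p)|||\le\|p\|_2 .
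$$

If the ensemble has spectrum $\mu_t$, every $T_i$ equals $T(\mu_t)$, and both operators in (2) are circulant. Put
$$
W_t=[I+T(\mu_t)]^{-1/2},\qquad w_t=W_t^\sharp,\qquad \kappa_t=1-(W_t^2)^\sharp .
$$
The gain then has symbol $\kappa_t$, and the spectrum evolves exactly by
$$
\mu_{t+1}=g\,w_t^2\,\mu_t. \tag{3}
$$

## 4. Spatial correlations without localization

For the ETKF with a full-rank homogeneous ensemble, the background variance of each wave obeys $p\mapsto gp/(1+p)$. The background spectrum, the transform, and the gain therefore converge to
$$
p_*=(g-1)_+,\qquad w_*=\min(1,b),\qquad \kappa_*=(1-b^2)_+ .
$$
The analysis spectrum is also $\kappa_*$. This collapse onto the growing waves is classical (Daley and Ménard 1993; Bocquet et al. 2017). We define the *cost* of a filter (1) as its excess mean-square error per point:
$$
\mathcal E=\liminf_{t_1\to\infty}\frac1{t_1N}\sum_{t=1}^{t_1}\mathbb E|\bar Z^a(t)-Z(t)|^2-\langle\kappa_*\rangle_N .
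$$

The corners of these spectra determine the behavior at long distances.

**Proposition 1.** *In the limit $N\to\infty$, the steady background covariance and the gain at separation $m$ are both*
$$
-\frac1{2\pi m^2}\sum_js_je^{im\theta_j}+O(|m|^{-3}).
$$

*Proof.* Let $f$ be continuous and piecewise smooth, with jumps $[f']_j$ in its derivative at the $\theta_j$. Three integrations by parts give
$$
\hat f_m=-\frac1{2\pi m^2}\sum_j[f']_je^{im\theta_j}+O(|m|^{-3}). \tag{4}
$$
For both $p_*$ and $\kappa_*$ the jumps are $s_j$. ∎

On the finite ring, the entry at separation $|m|\le N/2$ is $\sum_\nu\hat f_{m+\nu N}=\hat f_m+O(N^{-2})$. Thus an observation has an algebraically decaying remote effect even in the absence of sampling error.

## 5. Covariance matrices with and without localization

Call a nonnegative measure $\mu$ on $\Theta_M$ a *steady state* if $T=T(\mu)$, $W=(I+T)^{-1/2}$, and $w=W^\sharp$ satisfy
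$$
w\le b\ \text{ on }\Theta_M,\qquad w=b\ \text{ on the support of }\mu. \tag{5}
$$

**Theorem 2.** *For every $n$ and $M$, steady states exist and all have the same matrix $T$. From every homogeneous ensemble of period $M$, $T(\mu_t)\to T$, and every limit point of $\mu_t$ is a steady state.*

*Proof.* Let $W_i=(I+T_i)^{-1/2}$ with $T_i\ge0$, for $i=1,2$. For $\alpha,\beta\in(0,1]$ we have $(\alpha-\beta)(\beta^{-2}-\alpha^{-2})\ge2(\alpha-\beta)^2$. Expanding in the two eigenbases gives
$$
2|||W_1-W_2|||^2\le\tfrac1n\operatorname{tr}(W_1-W_2)(T_2-T_1). \tag{6}
$$
When $T_i=T(\mu_i)$, the right side is $\int(w_1-w_2)\,d(\mu_2-\mu_1)$. This is nonpositive for two steady states, which proves uniqueness. It vanishes for two fixed points of (3) with the same support. Hence the fixed points give only finitely many matrices.

Recursion (3) resembles the multiplicative algorithms of optimal design (Silvey et al. 1978; Yu 2010), and we use the minorization idea from that subject. Write $\mu=\sum q_\theta^2\delta_\theta$ with $q\ge0$, so that (3) becomes $q\mapsto q^+=wq/b$. Consider
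$$
\Psi(q)=\tfrac1n\operatorname{tr}[I+T(\mu)]^{1/2}.
$$
It is $1/n$ times the nuclear norm of the matrix whose columns are those of $I$ and the vectors $\sqrt n\,q_\theta e_\theta$. It is therefore convex in $q$. Its gradient is $wq=bq^+$. So $\Phi=2\Psi-\sum bq^2$ satisfies
$$
\Phi(q^+)-\Phi(q)\ge\sum b\,[2q^+(q^+-q)-(q^+)^2+q^2]=\sum b\,(q^+-q)^2 .
$$
Also $\Phi\le2(1+|q|^2)^{1/2}-|q|^2\min b$. The orbit is thus bounded, its increments tend to zero, and its limit points are fixed points.

The bounded sequence $T(\mu_t)$ has finitely many limit points and vanishing increments, so it converges. If the limit had $w(\theta)>b(\theta)$ at some $\theta\in\Theta_M$, the positive number $q_\theta$ would grow without bound. Hence (5) holds at every limit point. ∎

One consequence concerns ensemble size. If $a$ is a trigonometric polynomial of degree $R$, then $gw^2-1$ is a nonzero trigonometric polynomial of degree at most $2(n-1+R)$. By (5), every limiting ensemble covariance has rank at most $4(n-1+R)$, however many members are used.

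The steady spectrum may therefore be very irregular. Its transform and its gain $\kappa=1-(W^2)^\sharp$ can nevertheless be found accurately. Put
$$
W_*=[I+T(p_*)]^{-1/2},\qquad E=W_*^\sharp-w_*,\qquad \lambda=\frac{\log n}n,\qquad \epsilon=\frac{\sqrt{\log n}}n .
$$
Since $W_*\le I$, we have $E\le0$ outside $U$.

**Main estimate.** *For large $n$, uniformly in $\theta$ and in $M\ge2n$,*
$$
E(\theta)=-\frac1{2\pi n}\sum_js_j\log\frac1{|\theta-\theta_j|+1/n}+O(1/n), \tag{7}
$$
$$
|||T-T(p_*+2b^{-3}E\,1_U)|||=O(\lambda^{3/2}), \tag{8}
$$
$$
1-\kappa=\min(b,1+E)^2+O(\epsilon). \tag{9}
$$

Distances in (7) are measured on the circle. The proof is in appendix B.

**Theorem 3.** *Let $T^{\rm glob}$ be the steady background covariance of the ETKF on a patch. For large $n$ and all $M\ge2n$,*
$$
\frac cn\le\frac1n\operatorname{tr}(T-T^{\rm glob})\le|||T-T^{\rm glob}|||\le\frac Cn .
$$
*In particular, the LETKF background variance at each point exceeds that of the ETKF by an amount of exact order $1/n$.*

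*Proof.* Section 4 gives $|||T^{\rm glob}-T(p_*)|||=O(n^{-3/2})$, and (7) gives $\|E\|_2\le C/n$. The upper bound follows from (8).

For the lower bound, it suffices by (8) to show that $\langle b^{-3}E1_U\rangle\ge c/n$. Let $S=1+p_*=w_*^{-2}$, so that $W_*=T(S)^{-1/2}$. Let $\xi$ be a unit eigenvector of $T(S)$ with eigenvalue $\tau$. The map $f\mapsto\xi^*T(f)\xi$ is an average against a probability density, so Jensen's inequality gives $\xi^*T(S^{3/2})\xi\ge\tau^{3/2}$. Summing over the eigenvectors,
$$
\langle ES^{3/2}\rangle=\tfrac1n\operatorname{tr}W_*T(S^{3/2})-\langle S\rangle\ge0 .
$$
Hence $\langle b^{-3}E1_U\rangle\ge-\langle E1_{U^c}\rangle$. Outside $U$ we have $E\le0$, and by (7) $E\le-1/n$ on a fixed arc next to $\theta_1$. ∎

With an inflation factor $\rho$, the inflated background spectrum obeys (3) with $\rho g$ in place of $g$. Theorems 2 and 3 thus also apply to the inflated filters, provided that $\rho g$ satisfies the assumption.

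## 6. Error of the ensemble mean

Under circulant gains with real symbols $\kappa_t$, the mean-square error of each wave obeys $v_t=g(1-\kappa_t)^2v_{t-1}+\kappa_t^2$. Suppose that $\kappa_t\to\kappa$ and that $\Gamma=1-g(1-\kappa)^2$ is positive. Then $v_t\to\kappa^2/\Gamma$, and subtracting $\kappa_*$ gives
$$
\mathcal E=\Big\langle\frac{\max(1,g)\,(\kappa-\kappa_*)^2}{\Gamma}\Big\rangle_N . \tag{10}
$$
We will also use
$$
\Gamma\ge(b-1+\kappa)/b\qquad\text{if }0\le1-\kappa\le b. \tag{11}
$$

**Theorem 4.** *For large $n$, the error dynamics of the LETKF mean is asymptotically stable at every wavenumber. As $n\to\infty$, uniformly in $N$ and in its divisors $M\ge2n$,*
$$
\boxed{\ \mathcal E=\big(1+o(1)\big)\,\frac{\sum_j|g'(\theta_j)|}{6\pi^3}\,\frac{(\log n)^3}{n^2}\ }
$$

*Proof.* Let $w_0=\min(b,1+E)$. Then $c\le w_0\le\min(1,b)$, and (9) gives
$$
b-1+\kappa=(b-w_0)+w_0(1-w_0)+O(\epsilon)\ge c\,(|b-1|+1-w_0)-C\epsilon .
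$$
For $x\le\lambda$, (7) gives $1-w_0\ge-E\ge c\lambda$. Since $\epsilon=o(\lambda)$, (11) yields
$$
\Gamma\ge c(x+\lambda)\quad\text{for all }\theta .
$$
This proves stability, and (10) applies by Theorem 2.

We divide the sum (10) into four regions. The grid spacing is $o(\lambda)$, so the sums of the monotone functions below may be compared with their integrals.

1. Where $x\le\lambda\log n$, we have $\kappa-\kappa_*=O(\lambda)$. The contribution is $O(\lambda^2\log\log n)$.
2. Where $x\ge1/\log n$, we have $E=O(\epsilon)$ and hence $\kappa-\kappa_*=O(\epsilon)$. The contribution is $O(\epsilon^2\log n)=O(\lambda^2)$.
3. In the rest of $U$, we have $w_0=b$, so again $\kappa-\kappa_*=O(\epsilon)$. The contribution is $O(\lambda^2)$.
4. There remains one arc of decaying waves next to each $\theta_j$. On it $\kappa_*=0$ and $w_0=1+E$, so
$$
\kappa=\frac{s_j}{\pi n}\log\frac1x+O(\epsilon),\qquad \Gamma=1-g+O(\lambda)=(1+o(1))\,s_jx .
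$$

The last arc contributes
$$
\frac{1+o(1)}{2\pi}\,\frac{s_j}{\pi^2n^2}\int_{\lambda\log n}^{1/\log n}\frac{\log^2(1/x)}x\,dx+O(\lambda\epsilon\log n)
=(1+o(1))\frac{s_j(\log n)^3}{6\pi^3n^2}.
$$
The first three contributions are of smaller order. ∎

The leading cost comes from weakly damped waves. The global filter leaves these waves alone. Localization gives them a small gain, and the observation noise that enters them decays slowly.

## 7. The smallest cost of ignoring distant observations

We now allow arbitrary gains in (1). They may vary in space and time, and they need not be symmetric. They may also be random, if they are independent of the initial error and the noise.

In a linear model, the LETKF perturbations do not depend on the observed values. The class therefore contains the LETKF with any ensemble size, averaging weights, observation taper, and prescribed inflation, and with any initial perturbations independent of the initial error and the noise.

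**Theorem 5.** *For large $\ell$ and $N\ge C\ell$, every sequence of gains of range $\ell$ has $\mathcal E\ge c/\ell^2$. There is a constant circulant gain of range $\ell$ with $\mathcal E\le C/\ell^2$.*

*Proof of the lower bound.* By conditioning and Fatou's lemma, we may take the gains to be deterministic. We may also assume that $\mathcal E<\infty$.

Let $P_t$ be the analysis error covariance. Let $P_t^\circ$ and $K_t^\circ$ be the analysis covariance and gain of the Kalman filter started from $\alpha I\le P_0$, with $\alpha>0$. Both converge to the circulant $K_*$ with symbol $\kappa_*$. Completing the square shows that $D_t=P_t-P_t^\circ$ satisfies
$$
D_t\ge(I-K_t)AD_{t-1}A^T(I-K_t)^T+(K_t-K_t^\circ)(K_t-K_t^\circ)^T. \tag{12}
$$
Thus $D_t\ge0$, and the lower limit of the time averages of $\gamma_t=N^{-1}\operatorname{tr}D_t$ is at most $\mathcal E$.

We test (12) on a neutral wave packet. Fix a smooth nonzero function $h\ge0$ supported in $[-1,1]$, and put
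$$
\psi_l=\ell^{-1/2}h(l/\ell)e^{il\theta_1},\qquad \zeta=A^T\psi-\overline{a(\theta_1)}\,\psi .
$$
Since $\sum|m\hat a_m|<\infty$, we have $\sum|\zeta_l|\le C\ell^{-1/2}$. Since $\kappa_*\le C|e^{i\theta}-e^{i\theta_1}|$, Parseval's identity gives $|K_*\psi|\le C/\ell$.

For $3\ell\le l\le4\ell$, insert Proposition 1 into $(K_*\psi)_l$. The term $j=1$ does not oscillate and has modulus at least $c\ell^{-3/2}$. The other terms are $O(\ell^{-5/2})$ by summation by parts. The remainder is $O(\ell^{-5/2}+\ell^{1/2}N^{-2})$. Because $K_t^T\psi$ vanishes at these points, for all sufficiently large $t$
$$
\sigma_t:=|(K_t-K_t^\circ)^T\psi|\ge c/\ell,\qquad |K_t^T\psi|\le\sigma_t+C/\ell\le C\sigma_t. \tag{13}
$$

Write $z_t=\psi^*D_t\psi$ and $|\xi|_D^2=\xi^*D_{t-1}\xi$. By (12),
$$
z_t\ge r_t^2+\sigma_t^2,\qquad r_t=|A^T(\psi-K_t^T\psi)|_D .
$$
Now $|a(\theta_1)|=1$, and $K_t^T\psi$ is supported in $|l|\le2\ell$. The triangle inequality and (13) give
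$$
z_{t-1}^{1/2}\le r_t+\sigma_t\beta_t^{1/2},\qquad
\beta_t=C\Big(\ell^2|\zeta|_D^2+\sum_{|l|\le2\ell}(AD_{t-1}A^T)_{ll}\Big).
$$
By the Cauchy–Schwarz inequality, $z_{t-1}\le(z_t-\sigma_t^2/2)(1+2\beta_t)$. Taking logarithms,
$$
\frac{c}{\ell^2z_t}\le2\beta_t+\log z_t-\log z_{t-1}. \tag{14}
$$

The same inequality holds for each of the $N$ translates of $\psi$. For any $\xi$ and any $D\ge0$, the average of $\xi^*D\xi$ over translates is at most $(\sum|\xi_l|)^2N^{-1}\operatorname{tr}D$. The averages of $z_t$ and $\beta_t$ are thus at most $C\ell\gamma_t$ and $C\ell\gamma_{t-1}$.

Average (14) over translates and over times $t_0<t\le t_1$, with $t_0$ large and fixed. Let $\bar\gamma$ be the time average of $\gamma_t$, and let $t_1\to\infty$ along a sequence realizing its lower limit. Along this sequence $\gamma_{t_1}=O(t_1)$, so the telescoped logarithms contribute at most $o(1)$. Jensen's inequality gives
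$$
\frac c{\ell^3\bar\gamma}\le C\ell\bar\gamma+o(1).
$$
Hence $\mathcal E\ge c/\ell^2$.

*Proof of the upper bound.* Let $J_\ell(h)$ be the Jackson kernel proportional to $[\sin(\nu h/2)/\sin(h/2)]^6$, with $\nu=\lfloor\ell/3\rfloor+1$ and $\langle J_\ell\rangle=1$. It is even, is nonnegative, and has degree at most $\ell$. Its moments satisfy
$$
c\ell^{-k}\le\langle|h|^kJ_\ell\rangle\le C\ell^{-k},\qquad k=1,2,3. \tag{15}
$$
Take $\kappa=J_\ell*\kappa_*$. The second difference of $\kappa_*$ at $\theta$ with step $h$ is $O(\min(|h|,h^2/x))$. Therefore
$$
|\kappa-\kappa_*|\le\frac C{\ell(1+\ell x)} .
$$

Since $\kappa\ge[J_\ell*(1-b^2)]_+\ge\kappa_*-C\ell^{-2}$, we have $b-1+\kappa\ge cx-C\ell^{-2}$. By (15), $\kappa(\theta_j)\ge c/\ell$. As $\kappa$ is uniformly Lipschitz, also $b-1+\kappa\ge c/\ell-Cx$. A convex combination of the two bounds, together with (11), gives $\Gamma\ge c(x+1/\ell)$. The summand in (10) is then at most $C\ell^{-1}(1+\ell x)^{-3}$, whose average is $O(\ell^{-2})$. ∎

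## 8. Conclusions

For perfect linear wave models, the cost of localization is set by the wavenumbers at which growth turns into decay. The patch-averaged LETKF has a background variance bias of order $1/n$ (section 5) and an excess mean-square error of order $(\log n)^3/n^2$ (section 6). In this setting, these results prove and quantify the finding of Yoon et al. (2011) that the error of the mean saturates before the variance does.

They also limit the view that a patch covering a correlation length is enough. Reaching a cost $\delta$ requires a range of order $\delta^{-1/2}$, whatever the ensemble size (section 7). The exponential estimates available with model noise would suggest a range of only $\log(1/\delta)$.

The theorems concern fully observed linear models with constant coefficients. They are not proved for the chaotic trajectories of the Lorenz models. Theorems 2–4 use equal patch weights and a homogeneous initial ensemble, and the proof of Theorem 4 controls the relative correction only at a logarithmic rate. Theorem 5 needs neither restriction, but it does not cover covariance tapering followed by a global solve, whose gain need not have finite range. The results of Cheng et al. (2026) allow partial observations and sampled ensembles in the weakly coupled regime, and they are not contained in those given here.

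## Appendix A: Estimating the effect of the patch edges

For $p\ge0$, define
$$
B[p]=[I+T(p)]^{-1/2}-T\big((1+p)^{-1/2}\big).
$$
Expressing such differences through off-diagonal blocks is standard in Toeplitz theory (Böttcher and Silbermann 1999).

**Lemma.** *Let $p,q\ge0$ have suprema and Lipschitz constants at most $C$. Then*
$$
|(T(p)-p(\theta))e_\theta|^2\le C/n,\qquad \|B[p]^\sharp\|_\infty\le C/n, \tag{A1}
$$
$$
|||B[p]-B[q]|||\le Cn^{-1/2}\|p-q\|_\infty, \tag{A2}
$$
$$
\|B[p]^\sharp-B[q]^\sharp\|_2\le Cn^{-1/2}\|p-q\|_2+Cn^{-1}\|p-q\|_\infty. \tag{A3}
$$

*Proof.* Let $\Lambda(p)=(\hat p_{j-l})$ act on $\ell^2(\mathbb Z)$. Its block on the patch is $T(p)$. Let $H_p$ be its block from the patch to the complement. Extend $e_\theta$ by zero. Since $F_n(h)\le\pi^2/(nh^2)$,
$$
|(\Lambda(p)-p(\theta))e_\theta|^2=\big(F_n*[p-p(\theta)]^2\big)(\theta)\le C/n .
$$
This proves the first part of (A1) and gives $|H_pe_\theta|^2\le C/n$. We also have $\|H_p\|\le\|p\|_\infty$ and
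$$
\|H_p\|_F^2=\sum_m\min(|m|,n)|\hat p_m|^2\le\min(n\|p\|_2^2,\|p'\|_2^2).
$$

For $z\ge1$, put $G_p=[z+T(p)]^{-1}$ and $Y_p=H_pG_p$. Let $R_p$ be the block of $\Lambda((z+p)^{-1})$ on the complement. Block inversion gives
$$
G_p-T\big((z+p)^{-1}\big)=-Y_p^*R_pY_p. \tag{A4}
$$
The identity $(z+p(\theta))G_pe_\theta=e_\theta-G_p(T(p)-p(\theta))e_\theta$ shows that $|Y_pe_\theta|\le Cn^{-1/2}$. Moreover $\|Y_p\|_F\le C$ and $\|R_p\|\le1/z$. The resolvent identity gives
$$
\|R_p-R_q\|\le\|p-q\|_\infty/z,\qquad \|Y_p-Y_q\|\le C\|p-q\|_\infty,
$$
$$
\big\langle|(Y_p-Y_q)e_\theta|^2\big\rangle^{1/2}=n^{-1/2}\|Y_p-Y_q\|_F\le\|p-q\|_2+Cn^{-1/2}\|p-q\|_\infty .
$$
Changing one factor at a time in (A4) proves the three bounds on $B$ with (A4) in its place, each with an extra factor $1/z$. To finish, integrate using
$$
(1+t)^{-1/2}=\frac1\pi\int_1^\infty\frac{dz}{(z+t)\sqrt{z-1}} .\qquad∎
$$

## Appendix B: Proof of the main estimate

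We construct an approximate solution of (5) and compare it with the exact one by monotonicity, as in error estimates for variational inequalities (Falk 1974). Put $\eta=\epsilon/\sqrt n=\lambda^{1/2}/n$.

**1. The steady covariance is bounded.** Let $\theta$ be in the support of $\mu$, and let $\delta=\min b/\sqrt2$. On the arc $Q=\{\phi:|\phi-\theta|\le\delta/n\}$ we have $|e_\phi-e_\theta|\le\delta$. Averaging over $Q$ with respect to $\mu$ gives, for every vector $\xi$,
$$
|\xi^*e_\theta|\le\delta|\xi|+\Big(\frac{\xi^*T\xi}{n\mu(Q)}\Big)^{1/2}
\le\Big(\delta^2+\frac1{n\mu(Q)}\Big)^{1/2}[\xi^*(I+T)\xi]^{1/2}.
$$
Taking $\xi=W^2e_\theta$ and using (5),
$$
2\delta^2\le w(\theta)^2\le(W^2)^\sharp(\theta)\le\delta^2+\frac1{n\mu(Q)} .
$$
It follows that every arc of length $2\pi/n$ has mass at most $C/n$.

We now use the large-sieve argument of Gallagher (1967). The polynomial $f(\theta)=n|\xi^*e_\theta|^2$ has degree less than $n$ and mean $|\xi|^2$. Bound it on each arc by its average plus its variation. Bernstein's inequality then gives
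$$
\xi^*T\xi=\int f\,d\mu\le C\big(\langle f\rangle+n^{-1}\langle|f'|\rangle\big)\le C|\xi|^2 .
$$
Thus $\|T\|\le C$.

**2. Properties of $E$.** We have $E=(F_n*w_*-w_*)+B[p_*]^\sharp$. The derivative of $w_*$ has jumps $-s_j/2$. By (4) and (A1),
$$
E=-\frac1{2\pi n}\sum_js_j\sum_{m=1}^n\frac{\cos m(\theta-\theta_j)}m+O(1/n).
$$
The inner sum is $-\log(|\theta-\theta_j|+1/n)+O(1)$, which proves (7). Consequently $\|E\|_\infty\le C\lambda$ and $\|E\|_2\le C/n$. We also have
$$
\|E'\|_\infty\le C,\qquad \|E'\|_2^2\le C/n .
$$
For $F_n*w_*-w_*$, these follow from the Lipschitz bound on $w_*$ and from (4) with Parseval's identity. For $B[p_*]^\sharp$, the first follows from (A1) and Bernstein's inequality. The second follows from (A3) with $q=p_*(\cdot+h)$ and $h\to0$, because translating $p$ translates $B[p]^\sharp$.

**3. An approximate steady state.** Define
$$
u=b-1-E,\qquad \omega=1-u_-=\min(1,b-E),\qquad \tilde p=\omega^{-2}-1,\qquad d=\omega-w_* .
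$$
Then $|d|\le|E|$ and $\|d'\|_\infty\le C$. Outside a zone $x\le C\lambda$, the function $u$ has the sign of $b-1$, and $d=-E1_U$. Hence
$$
\|d\|_\infty\le C\lambda,\qquad \|d\|_2\le C/n,\qquad \|d'\|_2\le C\lambda^{1/2}=Cn\eta. \tag{B1}
$$
The same bounds hold for $\tilde p-p_*$. Taylor expansion outside the zone gives
$$
\|\tilde p-p_*-2b^{-3}E1_U\|_2\le C\lambda^{3/2}. \tag{B2}
$$

Let $\tilde W=[I+T(\tilde p)]^{-1/2}=T(\omega)+B[\tilde p]$. The definitions give
$$
w_0:=\min(b,1+E)=b-u_+=w_*+E+d .
$$
Therefore
$$
\tilde W^\sharp-w_0=(F_n*d-d)+(B[\tilde p]-B[p_*])^\sharp .
$$
Since $\|F_n*d-d\|_2\le\|d'\|_2/n$, (A3) and (B1) show that
$$
\|\tilde W^\sharp-w_0\|_2\le C\eta. \tag{B3}
$$

**4. Restriction to the grid.** Let $\tilde\mu=M^{-1}\sum_{\theta\in\Theta_M}\tilde p(\theta)\delta_\theta$, and put $T_1=T(\tilde\mu)$ and $W_1=(I+T_1)^{-1/2}$. Since $M\ge n$, we have $\|T_1\|\le\|\tilde p\|_\infty$. Aliasing gives
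$$
|||T_1-T(\tilde p)|||^2\le\sum_{|m|<n}\Big|\sum_{\nu\ne0}\hat{\tilde p}_{m+\nu M}\Big|^2
\le CnM^{-4}+CM^{-2}\|(\tilde p-p_*)'\|_2^2\le C\eta^2 .
$$
Here we used $M\ge2n$, (4) for $p_*$, and the Cauchy–Schwarz inequality for $\tilde p-p_*$. By (6), $|||W_1-\tilde W|||\le C\eta$ as well.

**5. A polynomial that nearly satisfies (5).** Let $J=J_{\lfloor n/2\rfloor}$. Let $b_n$ be the Fourier partial sum of $b$ of degree $\lfloor n/2\rfloor$, so that $\|b-b_n\|_\infty\le Cn^{-3}$. Put $v=b_n-J*u_+$. Then
$$
v\le b+Cn^{-3},\qquad \int(b-v)\,d\tilde\mu\le C\eta^2,\qquad \|v-\tilde W^\sharp\|_2\le C\eta. \tag{B4}
$$

The first bound holds because $J\ge0$.

For the second, note that $\tilde p\le Cu_-$. The product $u_-(\theta)u_+(\theta+h)$ vanishes unless $u$ changes sign between the two points. In that case it is at most $Ch^2$, and $x(\theta)\le|h|+C\lambda$. Its grid average is therefore at most $Ch^2(|h|+\lambda)$. Integrating against $J$ and using (15) gives $C\lambda/n^2=C\eta^2$.

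For the third, write $u_+=(b-1)_+-E-d$ and use $|1-\hat J_m|\le C\min(1,m^2/n^2)$. Apply (4) to $(b-1)_+$, and apply the $L^2$ derivative bounds to $E$ and $d$. This gives $\|u_+-J*u_+\|_2\le C\eta$. Now use (B3).

**6. A matrix $V$ with $V^\sharp=v$.** Split $\tilde W=\tilde W_{\rm near}+\tilde W_{\rm far}$, where the second part contains the entries with $|j-l|>n/2$. By (4) and (B1), the far part of $T(\omega)$ has norm $|||\cdot|||$ at most $C\eta$.

Translating $\tilde p$ by $1/n$ multiplies entry $(j,l)$ of $B[\tilde p]$ by $e^{-i(j-l)/n}$. On the far entries, this factor is bounded away from 1. By (A2), the far part of $B[\tilde p]$ has norm at most $Cn^{-3/2}$. Thus $|||\tilde W_{\rm far}|||\le C\eta$.

The coefficients of $F_n$ are at least $1/2$ for $|m|\le n/2$. Hence there is a polynomial $f$ with $F_n*f=v-\tilde W_{\rm near}^\sharp$ and $\|f\|_2\le C\eta$. The Hermitian matrix $V=\tilde W_{\rm near}+T(f)$ satisfies
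$$
V^\sharp=v,\qquad |||V-W_1|||\le C\eta .
$$

**7. Comparison.** By (5), (B4), and step 1,
$$
\int(w-v)\,d(\tilde\mu-\mu)\le\int(b-v)\,d\tilde\mu+\int(v-b)\,d\mu\le C\eta^2 .
$$
Because $T$ and $T_1$ are bounded, expansion in their eigenbases gives $|||T-T_1|||\le C|||W-W_1|||$. Inequality (6) now yields
$$
\begin{aligned}
2|||W-W_1|||^2&\le\tfrac1n\operatorname{tr}(V-W_1)(T_1-T)+\int(w-v)\,d(\tilde\mu-\mu)\\
&\le C\eta\,|||W-W_1|||+C\eta^2 .
\end{aligned}
$$
With step 4, we obtain $|||W-\tilde W|||+|||T-T(\tilde p)|||\le C\eta$. Together with (B2), this proves (8).

**8. The gain.** Step 7 gives $\|W-\tilde W\|\le C\sqrt n\,\eta=C\epsilon$. Hence $1-\kappa=(\tilde W^2)^\sharp+O(\epsilon)$. By the spectral theorem and (A1),
$$
0\le(\tilde W^2)^\sharp-(\tilde W^\sharp)^2\le|(\tilde W-\omega(\theta))e_\theta|^2\le|(T(\tilde p)-\tilde p(\theta))e_\theta|^2\le C/n .
$$
The function $\tilde W^\sharp-w_0$ is uniformly Lipschitz, by (A1) and Bernstein's inequality. A bounded, uniformly Lipschitz function obeys $\|f\|_\infty^3\le C\|f\|_2^2$. So (B3) gives $\|\tilde W^\sharp-w_0\|_\infty\le C\eta^{2/3}\le C\epsilon$. This proves (9). ∎
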